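\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[cm]{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\bf The slowest disperser does not always win:\\ principal eigenvalues and self-sustained oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $n$ species that compete in a time-independent environment and differ only by the rate $d_i$ multiplying a common dispersal operator. The principal eigenvalue is monotone in this rate, and for this reason the slower of two species excludes the faster. Dockery, Hutson, Mischaikow and Pernarowski conjectured in 1998, for the Neumann Laplacian, that the slowest species wins for every $n$.

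We show that this principle is false for general elliptic operators as soon as $n\geq3$. For an open dense set of rates, \emph{any} prescribed group of at least three species can exclude all the others, by settling on a stable periodic orbit. In particular, the slowest species can go extinct for an open set of initial data. The number three is optimal. The result holds for a constant-coefficient operator on a circle, for a drift-free anisotropic diffusion with Neumann condition in a planar annulus, and for the Laplacian in an annulus when the Neumann condition is tilted by an arbitrarily small angle. The self-adjoint case remains open.
\end{abstract}

\section{State of the art}

This paper deals with the large time behavior of the competition system
\begin{equation}\label{S}
\partial_tu_i=d_i\,\cL u_i+u_i\Big(m(x)-\sum_{j=1}^nu_j\Big),\qquad i=1,\dots,n,
\end{equation}
where $0<d_1<\dots<d_n$ and $\cL=a_{kl}(x)\partial_{kl}+b_k(x)\partial_k$ is uniformly elliptic, with smooth coefficients. The habitat is either the circle $\T=\R/2\pi\Z$, or a smooth bounded domain with a Neumann or oblique derivative condition. The standing hypothesis on the environment is
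\begin{equation}\label{H}\tag{H}
m\ \text{ is smooth, nonconstant, independent of $t$, and }\int m>0.
\end{equation}
On a circle, $\av{f}$ denotes the mean value of $f$.

\subsection{Principal eigenvalues and the evolution of dispersal}

All the species in \eqref{S} have the same growth rate $h=m-\sum_ju_j$. Each $u_i$ is thus a nonnegative solution of a linear equation,
$$P_iu_i=0,\qquad P_i=\partial_t-d_i\cL-h(t,x).$$
When $h$ is periodic in time, we write $\lambda(d,h)$ for the principal eigenvalue of $\partial_t-d\cL-h$, see \cite{Hess}. A rare species with rate $d$ invades if $\lambda(d,h)<0$ and declines if $\lambda(d,h)>0$.

If $h$ is nonconstant and does not depend on $t$, then $\lambda(d,h)$ is strictly increasing in $d$. Hastings \cite{Hastings} used this fact to show that spatial variation alone selects for slower dispersal. It does not rely on self-adjointness: it is an instance of the reduction principle of Karlin \cite{Karlin}, proved for general generators by Altenberg \cite{Altenberg}. We recall a short proof in Lemma \ref{lem:mono}. The monotonicity is lost when $h$ depends on time. Hutson, Mischaikow and Pol\'a\v{c}ik \cite{HMP} showed that a seasonal environment $m(t,x)$ can favor the faster of two species.

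For an arbitrary dependence on $t$, the role of the principal eigenfunction is played by the principal Floquet bundle \cite{HPS,LLW}. Berestycki, Nadin and Rossi \cite{BNR} characterized its growth rates, in the Dirichlet case, by generalized principal eigenvalues. They deduced a sharp persistence criterion for a single Fisher-KPP equation, and proved that its uniformly positive bounded ancient solution is unique. The fate of one species in a \emph{prescribed} environment is therefore well understood. In \eqref{S}, however, the time dependence of $h$ is produced by the species themselves, and one has to find out which dependence they are able to produce.

\subsection{The conjecture for three or more species}

Dockery, Hutson, Mischaikow and Pernarowski \cite{DHMP} studied \eqref{S} with $\cL=\Delta$ and the Neumann condition. For every $n$, they proved that each nonzero equilibrium carries a single species, and that only the equilibrium $E_1$ carrying the slowest one is stable. For $n=2$ the system is monotone, and they proved that $E_1$ attracts all positive solutions. They raised the question, now known as their conjecture, of whether the same holds for $n\geq3$.

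The known results support the conjecture, and they rest on the principal Floquet bundle. Cantrell and Lam \cite{CL} proved it for an open set of rates, depending on $m$. Lam and Lou \cite{LL} proved it when all the rates are large. It is also known that dispersal can be favored when the local dynamics oscillate by themselves, as in the discrete-time model of Holt and McPeek \cite{HM}. In \eqref{S} the local dynamics are logistic and have no oscillation. To our knowledge, no positive solution of \eqref{S} escaping $E_1$ was known for any operator $\cL$.

\subsection{A first result: the circle}

\begin{definition}
A \emph{stable cycle} of \eqref{S} is a nonnegative, nonstationary, time-periodic solution for which $1$ is an algebraically simple Floquet multiplier of the full linearized system, all the other multipliers having modulus less than $1$. Its \emph{support} is the set $J=\{i: u_i\not\equiv0\}$.
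\end{definition}

A stable cycle attracts a neighborhood of its orbit at an exponential rate \cite[Section 8.2]{Henry}. In particular, it attracts a nonempty open set of initial data in which all $n$ species are positive.

\begin{theorem}\label{thm:circle}
Let $n\geq3$. There is an open dense subset $\mathcal D$ of $\{0<d_1<\dots<d_n\}$ with the following property. For every $(d_1,\dots,d_n)\in\mathcal D$ and every $J\subset\{1,\dots,n\}$ with $|J|\geq3$, there exist a constant $B>0$ and a function $m$ satisfying \eqref{H} such that the system \eqref{S} on $\T$, with
$$\cL=\partial_{xx}-B\partial_x,$$
has a stable cycle with support $J$.
\end{theorem}

Along this cycle, $\lambda(d_i,h)=0$ for $i\in J$ and $\lambda(d_i,h)>0$ for $i\notin J$. For $n=3$, the three species coexist stably. For $n\geq4$ and $J=\{n-2,n-1,n\}$, the three fastest species drive all the others to extinction, although each of them loses a pairwise contest against any of these others.

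The next statement shows that Theorem \ref{thm:circle} lists all the possible stable communities, apart from $E_1$.

\begin{proposition}\label{pro:two}
Let $\cL=\partial_{xx}-B\partial_x$ on $\T$ and assume \eqref{H}. Every nonnegative periodic or stationary solution of \eqref{S} carrying at most two species is an equilibrium carrying at most one. Among these, only $E_1$ is linearly stable.
\end{proposition}

\subsection{Applications to bounded domains}

The drift in Theorem \ref{thm:circle} can be removed from the equation.

\begin{theorem}\label{thm:annulus}
Let $(d_1,\dots,d_n)\in\mathcal D$ and $|J|\geq3$. In each of the following two settings, there is a function $m$ satisfying \eqref{H} for which \eqref{S} has a stable cycle with support $J$.
\begin{enumerate}
\item[$(i)$] The domain is a suitable planar annulus, $\cL=a_{kl}(x)\partial_{kl}$ for a suitable smooth positive definite matrix $(a_{kl})$, and the boundary condition is $\partial_\nu u_i=0$.
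\item[$(ii)$] The domain is a suitable planar annulus, $\cL=\Delta$, and the boundary condition is $\partial_\nu u_i+\kappa\,\partial_{\mathbf t}u_i=0$. Here $\mathbf t$ is the counterclockwise unit tangent, and $\kappa>0$ is any sufficiently small constant. The annulus depends on $\kappa$.
\end{enumerate}
\end{theorem}

\subsection{Aims of this study}

Our purpose is to decide whether the monotonicity of the principal eigenvalue, which settles every pairwise contest, also determines the outcome for a community. The theorems above show that it does not. We do not settle the conjecture of \cite{DHMP} in its original form, that is, for $\Delta$ with $\kappa=0$. All our operators are non-self-adjoint, and the construction uses this fact. It follows that a proof of the original conjecture has to use self-adjointness, and cannot rely only on the maximum principle and on Floquet bundles. We also note that our functions $m$ change sign, as is allowed in \cite{DHMP}.

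The mechanism is the following. On a long circle with weak diffusion, the species $i$ travels at speed $d_i$. If its density is modulated with wavelength $2\pi d_i$, a fixed observer sees a signal of period $2\pi$, whatever $i$ is. We design $m$ so that each species is much denser than the others on a few small sites, and so that competition is negligible elsewhere. At these sites, the dense species imprints its signal on the other ones. The positions of the sites are chosen so that the signal is received in phase opposition. At times when one species is already scarce, it then meets the peaks of at least two competitors. This reinforces the modulation, whereas a single competitor would not suffice.

After averaging, one obtains a nonlocal competition system with a Turing instability. Resonant averaging is classical \cite{MR,Henry}. Instabilities caused by differences of velocity go back to \cite{RM}, and patterns caused by nonlocal competition are studied in \cite{Britton,BNPR}. The new points are the realization of arbitrary interaction kernels through the single function $m$, and the resulting selection of an arbitrary set $J$.

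\medskip
\textbf{Organization of the paper.} In Section \ref{sec:pattern} we compute a stable pattern for the nonlocal system. Section \ref{sec:tools} contains two technical tools. Section \ref{sec:connection} connects \eqref{S} with the nonlocal system, and Section \ref{sec:proofs} completes the proofs.

\section{Computation of a stable pattern for a nonlocal system}\label{sec:pattern}

Fix a finite set $J$ with $|J|\geq3$. In this section all indices run over $J$. We consider, for $\theta\in\T$,
\begin{equation}\label{NL}
\partial_\tau V_i=\gamma_iV_i''+V_i\Big(M+r_i-V_i-\sum_{j\neq i}K_{ij}*V_j\Big),
\end{equation}
where $\gamma_i>0$, $M$, $r_i$ are constants and the $K_{ij}$ are even probability measures on $\T$. A \emph{stable pattern} is a positive, even, nonconstant steady state $V$ such that the spectrum of the linearization consists of the algebraically simple eigenvalue $0$, with eigenfunction $V'$, and of a subset of $\{\operatorname{Re}z<0\}$.

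\subsection{Existence of the pattern}

\begin{proposition}\label{pro:pattern}
For any $\gamma_i>0$ there exist $\alpha\in(0,1)$ and $M>0$ such that \eqref{NL}, with
$$r_i=0,\qquad K_{ij}=K:=\frac{1-\alpha}2\,\delta_0+\frac{1+\alpha}2\,\delta_\pi,$$
has a stable pattern $V$. It satisfies $M<\sum_j\av{V_j}$.
\end{proposition}

\begin{proof}
Convolution with $K$ multiplies the even Fourier modes by $1$ and the odd ones by $-\alpha$. Every positive constant vector $c$ with $\sum c_i=M$ is a steady state. We bifurcate from a particular one.

\medskip
\emph{Step 1: the critical state.} For a large number $\Gamma$, define $\alpha$, $c^*$, $a_i$, $X$ by
$$\frac1\alpha=|J|-1-\frac1\Gamma\sum_i\sqrt{\gamma_i},\qquad
(1+\alpha)c_i^*=\Gamma\sqrt{\gamma_i}-\gamma_i,\qquad
a_i=\frac1{\Gamma\sqrt{\gamma_i}},\qquad X=\sum_i\frac{c_i^*}{\gamma_i}.$$
Since $|J|\geq3$, we can fix $\Gamma$ such that $\alpha\in(0,1)$, $c_i^*>0$ and $X\geq3$. These definitions give
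\begin{equation}\label{crit}
a_i=\frac1{\gamma_i+(1+\alpha)c_i^*},\qquad \alpha\sum_ic_i^*a_i=1,\qquad
\gamma_ia_i^2=\Gamma^{-2},\qquad \sum_ic_i^*a_i^2=\frac X{\Gamma^2}.
\end{equation}
On the Fourier mode $l$, the linearization at $c^*$ is $z\mapsto\frac12\operatorname{diag}(c^*)\nabla Q_l(z)$, where
$$Q_l(z)=-\sum_i\frac{l^2\gamma_i}{c_i^*}z_i^2-\Big(\sum_iz_i\Big)^2\quad(l\text{ even}),$$
$$Q_l(z)=-\sum_i\Big(\frac{l^2\gamma_i}{c_i^*}+1+\alpha\Big)z_i^2+\alpha\Big(\sum_iz_i\Big)^2\quad(l\text{ odd}).$$
This map is similar to a symmetric matrix with the signature of $Q_l$. By \eqref{crit} and the Cauchy--Schwarz inequality, $Q_1\leq0$, with kernel spanned by $(c_i^*a_i)$. The form $Q_0\leq0$ has kernel $\{\sum z_i=0\}$, and $Q_l$ is negative definite for $|l|\geq2$. Hence the eigenvalue $0$ is semisimple, of multiplicity $(|J|-1)+2$, and the rest of the spectrum is negative.

For $c$ near $c^*$ and $M=\sum c_i$, let $\sigma(c)$ be the largest eigenvalue on the mode $1$. Its eigenvector is $(c_ia_i(c))$, where
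$$a_i(c)=\frac1{\sigma(c)+\gamma_i+(1+\alpha)c_i},\qquad \alpha\sum_ic_ia_i(c)=1.$$
Differentiating the last relation and using \eqref{crit}, we find
\begin{equation}\label{grad}
\frac{\partial\sigma}{\partial c_i}(c^*)=\frac{\gamma_ia_i^2}{\sum_jc_j^*a_j^2}=\frac1X\qquad\text{for all }i.
\end{equation}

\medskip
\emph{Step 2: reduction.} We regard $M$ as an additional unknown, with $\dot M=0$, and apply the center manifold theorem \cite[Chapter 2]{HI}. It provides a locally invariant manifold, of any prescribed finite smoothness, which contains all the steady states near $c^*$ and is invariant under translations and reflections in $\theta$. We use on it the coordinates $(c,A)\in\R^J\times\mathbb C$ given by
$$c_i=M\,\frac{e^{\av{\ln V_i}}}{\sum_je^{\av{\ln V_j}}},\qquad A=2\alpha\Big\langle e^{-\mathrm i\theta}\sum_jV_j\Big\rangle,$$
and we set $\rho=|A|^2$. The set $\{A=0\}$ consists of the constant steady states. At each of them the tangent space is invariant under the linearized flow, so that
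$$V_i=c_i\big(1+a_i(c)\operatorname{Re}(Ae^{\mathrm i\theta})\big)+O(\rho).$$
Dividing \eqref{NL} by $V_i$ and averaging gives the exact identity
\begin{equation}\label{log}
\frac d{d\tau}\av{\ln V_i}=\gamma_i\big\langle(V_i'/V_i)^2\big\rangle+M-\sum_j\av{V_j}.
\end{equation}
By symmetry, $\gamma_i\av{(V_i'/V_i)^2}=\rho\,g_i(c,\rho)$ on the manifold, with $g_i(c,0)=\frac12\gamma_ia_i(c)^2$. The reduced flow is therefore
\begin{equation}\label{red}
\dot c_i=\rho\,c_i\Big(g_i-\frac1M\sum_jc_jg_j\Big),\qquad \dot A=A\,f(c,\rho),
\end{equation}
where $f$ is real and $f(c,0)=\sigma(c)$.

The steady states with $\rho>0$ are given by $f=0$ and the equality of all the $g_i$. By \eqref{crit}, these equations hold at $(c^*,0)$. Consider a variation $\xi$ of $c$. By \eqref{grad}, the variation of $f$ vanishes if and only if $\sum\xi_i=0$. In that case the variation of $g_i$ is $-b_i\xi_i$, where $b_i=(1+\alpha)\gamma_ia_i^3>0$. These variations are all equal only if $\xi=0$. The implicit function theorem thus yields a branch $c(\rho)$ of steady states, with $M(\rho)=\sum c_i(\rho)$. Differentiating $f=0$ along it, we get
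\begin{equation}\label{frho}
\partial_\rho f(c^*,0)=-M'(0)/X.
\end{equation}

\medskip
\emph{Step 3: the sign of $M'(0)$.} For real $A$, the steady states on the branch are even, and changing $A$ into $-A$ shifts them by $\pi$. They expand as
$$V_i=c_i^*\big(1+Aa_i\cos\theta+A^2(p_i+q_i\cos2\theta)+A^3z_i(\theta)\big)+o(A^3).$$
No other mode occurs at order $A^2$, because $Q_l$ is definite for $|l|\geq2$. We insert this expansion into $\gamma_iV_i''/V_i+M-V_i-\sum_{j\neq i}K*V_j=0$. At order $A^2$, the modes $0$ and $2$ give
$$\frac1{2\Gamma^2}+M'(0)=\sum_jc_j^*p_j,\qquad \frac1{2\Gamma^2}-4\gamma_iq_i=\sum_jc_j^*q_j.$$
The second relation shows that $\gamma_iq_i$ is independent of $i$, whence
$$\sum_jc_j^*q_j=\frac{X}{2\Gamma^2(4+X)}.$$
Let $\hat z_i$ be the coefficient of $\cos\theta$ in $z_i$. At order $A^3$, the mode $1$ gives
$$\gamma_ia_i\Big(p_i+\frac52q_i-\frac34a_i^2\Big)-\frac{\hat z_i}{a_i}+\alpha\sum_jc_j^*\hat z_j=0.$$
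We multiply by $c_i^*a_i$ and sum over $i$. By \eqref{crit} the terms in $\hat z$ cancel, and there remains $\sum c_i^*(p_i+\frac52q_i-\frac34a_i^2)=0$. Combining these relations and using $X\geq3$,
$$\Gamma^2M'(0)=\frac{3X}4-\frac{5X}{4(4+X)}-\frac12\geq\frac94-\frac54-\frac12>0.$$

\medskip
\emph{Step 4: stability.} Fix $M=M(\rho)$ with $\rho>0$ small. The phase of $A$ accounts for one zero eigenvalue. In the remaining variables $(c,\rho)$, restricted to $\sum c_i=M$, the Jacobian matrix of \eqref{red} at the steady state is
$$\rho\begin{pmatrix}\mathsf D&*\\0&2\,\partial_\rho f(c^*,0)\end{pmatrix}+o(\rho).$$
The zero block comes from \eqref{grad}. The matrix $\mathsf D$ acts on $\{\sum\xi_i=0\}$ by $(\mathsf D\xi)_i=c_i^*(-b_i\xi_i+C_\xi)$, with $C_\xi$ independent of $i$. Since $\sum_i\xi_i(\mathsf D\xi)_i/c_i^*=-\sum_ib_i\xi_i^2$, its eigenvalues have negative real parts. Moreover, $\partial_\rho f(c^*,0)<0$ by \eqref{frho} and Step 3. The part of the spectrum that is transverse to the center manifold stays in the left half-plane, by continuity. We have thus found a stable pattern. The inequality $M<\sum\av{V_j}$ follows from \eqref{log}.
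\end{proof}

\subsection{Perturbation of the pattern}

\begin{corollary}\label{cor:pattern}
Keep $M$ as in Proposition \ref{pro:pattern}. The system \eqref{NL} still has a stable pattern, as close to $V$ as we wish, if the $\gamma_i$ are changed slightly, the $r_i$ are small enough, and the even probability measures $K_{ij}$ are close enough to $K$ in the weak topology.
\end{corollary}

\begin{proof}
Weak convergence of probability measures implies norm convergence of the convolution operators from $H^1$ to $L^2$, as one sees on Fourier series. Since $V'$ is odd, the linearization at $V$ is an isomorphism between the even functions of $H^2$ and those of $L^2$. The implicit function theorem gives an even steady state near $V$. The linearizations are uniformly sectorial and their resolvents converge in norm. Hence there is exactly one eigenvalue, counted with multiplicity, in a fixed half-plane $\{\operatorname{Re}z>-\delta\}$. By translation invariance it is $0$.
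\end{proof}

\section{Technical tools}\label{sec:tools}

\subsection{Prescribing several weights with one function}

The next lemma allows us to control the spatial distribution of each species separately, using only the common function $m$.

\begin{lemma}\label{lem:psi}
Let $\beta_j$, $j\in J$, be distinct positive numbers, and let $\varpi_j$ be even, finitely supported probability measures on $\R$. There is a smooth even function $\psi$, with $\psi(x)+|x|$ constant for large $|x|$, such that for every $j$ the probability measure proportional to $e^{\beta_j\psi}dx$ is as close as we wish to $\varpi_j$ in the weak topology.
\end{lemma}

\begin{proof}
For large $\Lambda$, choose disjoint symmetric sets $S_j$, each a finite union of intervals, with $|S_j|=e^{-\Lambda\beta_j^2}$. We can arrange that the uniform distribution on $S_j$ tends to $\varpi_j$ as $\Lambda\to+\infty$. Let $\chi=\sum_le^{2\Lambda\beta_l}\mathbf 1_{S_l}$. Then
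$$\int_{S_l}\chi^{\beta_j}=e^{\Lambda\beta_j^2}\,e^{-\Lambda(\beta_j-\beta_l)^2}.$$
The term $l=j$ dominates, so the probability measure proportional to $\chi^{\beta_j}dx$ tends to $\varpi_j$.

Now fix a large $\Lambda$. The function $\chi$ is the a.e.\ limit of positive, smooth, even functions $e^\psi$ which are proportional to $e^{-|x|}$ near infinity and are dominated by a fixed multiple of $e^{-|x|}$. We conclude by dominated convergence.
\end{proof}

\subsection{Persistence of stable cycles}

We shall use the following form of the return map argument.

\begin{lemma}\label{lem:return}
Let $\mathcal B$ be a ball centered at $v^*$ in a Banach space $Y$. Let $G_\e:[-s_0,s_0]\times\mathcal B\to Y$ converge in $C^1$ to $G_0$ as $\e\to0$, with $G_0(0,v^*)=v^*$. Assume that:
\begin{enumerate}
\item[$(a)$] the spectrum of $D_vG_0(0,v^*)$ consists of the algebraically simple eigenvalue $1$, with eigenvector $\partial_sG_0(0,v^*)\neq0$, and of a compact subset of the open unit disc;
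\item[$(b)$] for $\e>0$, $G_\e(s,\cdot)$ is the time $t_\e+s$ map of a semiflow, where $t_\e>s_0$.
\end{enumerate}
Then, for small $\e$, this semiflow has a nonstationary periodic point $v_\e\to v^*$, admitting the period $t_\e+o(1)$. The multiplier $1$ is algebraically simple and the others lie in the open unit disc. Moreover, $v_\e$ belongs to the closure of the forward orbit of $v^*$.
\end{lemma}

\begin{proof}
Let $Y_s$ be the spectral subspace complementary to the eigenvalue $1$, and let $\Sigma=v^*+Y_s$. For $v\in\Sigma$ near $v^*$, the implicit function theorem gives $s_\e(v)$ such that $G_\e(s_\e(v),v)\in\Sigma$. The return maps defined in this way converge in $C^1$ to a map that fixes $v^*$, with derivative $D_vG_0(0,v^*)|_{Y_s}$. In an equivalent norm they are therefore contractions of a fixed small ball of $\Sigma$. The fixed point $v_\e$ is the limit of the iterates of $v^*$, and $v_\e\to v^*$, $s_\e(v_\e)\to0$.

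The vector $\partial_sG_\e(s_\e(v_\e),v_\e)$ is nonzero for small $\e$. Hence the orbit is nonstationary, and $1$ is one of its multipliers. The monodromy operator tends to $D_vG_0(0,v^*)$ in norm, which gives the statement on the multipliers.
\end{proof}

\section{Connection with the nonlocal system}\label{sec:connection}

\subsection{A change of unknowns}

It is convenient to work on the long circle $\T_R=\R/2\pi R\Z$, with the system
\begin{equation}\label{SR}
\partial_tu_i=d_i(\e\,\partial_{xx}u_i-\partial_xu_i)+u_i\Big(m-\sum_ju_j\Big).
\end{equation}
Divide $x$ by $R$, and multiply $t$ by $\e/R^2$ and $u_i$, $m$ by $R^2/\e$. This turns \eqref{SR} into \eqref{S} on $\T$, with the same rates $d_i$ and with $B=R/\e$.

Given $M>0$ and a smooth, even, nonconstant function $\psi$ on $\T_R$, we set
$$m=\psi'-\e\psi''+\e M,\qquad w_i=\frac{e^{\psi/d_i}}{\av{e^{\psi/d_i}}},\qquad u_i=\e\,w_iv_i.$$
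Since $\av m=\e M$, hypothesis \eqref{H} holds for small $\e$. A direct computation gives
\begin{equation}\label{v}
\partial_tv_i+d_i\partial_xv_i=\e\Big[d_i\partial_{xx}v_i+2\psi'\partial_xv_i+v_i\Big(M+\frac{\psi'^2}{d_i}-\sum_jw_jv_j\Big)\Big].
\end{equation}
Let $\cR^s$ be the group of translations $(\cR^sU)_i=U_i(\cdot-d_is)$. We write $v(t)=\cR^tU(\e t)$. Then
\begin{equation}\label{U}
\partial_\tau U_i=d_iU_i''+F_i(\tau/\e,U),
\end{equation}
where
$$F_i(s,U)(x)=2\psi'(x+d_is)\,U_i'(x)+U_i(x)\Big(M+\frac{\psi'(x+d_is)^2}{d_i}-\sum_jw_j(x+d_is)\,U_j\big(x+(d_i-d_j)s\big)\Big).$$

\subsection{Averaging}

For fixed $U\in H^1$, the map $s\mapsto F(s,U)$ is quasi-periodic with values in $L^2$. Let $\bar F(U)$ be its mean. Since $\av{\psi'}=0$ and $\av{w_i}=1$, the averaged system is
\begin{equation}\label{AV}
\partial_\tau U_i=d_iU_i''+U_i\Big(M+\frac q{d_i}-U_i-\sum_{j\neq i}\cK_{ij}U_j\Big),\qquad q=\av{\psi'^2}.
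\end{equation}
Here $\cK_{ij}U_j(x)$ is the mean in $s$ of $w_j(x+d_is)\,U_j(x+(d_i-d_j)s)$. The system \eqref{AV} commutes with $\cR^s$. We denote the solution maps of \eqref{U} and \eqref{AV}, starting at $\tau=0$, by $\Psi_\e(\tau)$ and $\Psi_0(\tau)$.

\begin{lemma}\label{lem:av}
Fix $R$, $M$, $\psi$ and the rates. As $\e\to0$,
$$\Psi_\e(\tau)U^0\to\Psi_0(\tau)U^0,\qquad D\Psi_\e(\tau)(U^0)Z^0\to D\Psi_0(\tau)(U^0)Z^0\qquad\text{in }H^3,$$
uniformly for $\tau\in[\frac12,2]$ and for $U^0\geq0$ and $Z^0$ in bounded subsets of $H^1$.
\end{lemma}

\begin{proof}
The coefficients in \eqref{U} and their $x$-derivatives are bounded independently of $\e$. The maximum principle gives $0\leq U_i\leq C$ for $\tau\in[0,2]$. Thus $\|F\|_{L^2}\leq C(1+\|U\|_{H^1})$, and Duhamel's formula with the singular Gronwall inequality bounds $U$ in $H^1$ on $[0,2]$. For each $k\geq0$, $F(s,\cdot)$ maps bounded sets of $H^{k+1}$ into bounded sets of $H^k$, uniformly in $s$. By parabolic smoothing, $U$ is bounded in every $H^k$ on $[\delta,2]$, for each $\delta>0$, and by the equation so is $\partial_\tau U$. Also, $\partial_\tau U$ is bounded in $H^{-1}$ on $[0,2]$. The same bounds hold for the solution $Z$ of the linearized system.

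Consider sequences $\e_p\to0$, $U^0_p\rightharpoonup U^0$ and $Z^0_p\rightharpoonup Z^0$ in $H^1$. Along a subsequence, the solutions $(U_p,Z_p)$ converge in $C([\delta,2];H^3)$, for every $\delta>0$, to some $(U,Z)$ with initial value $(U^0,Z^0)$. Approximating $U$ by step functions of $\tau$, we see that
$$\int_a^bF(\tau/\e_p,U_p(\tau))\,d\tau\longrightarrow\int_a^b\bar F(U(\tau))\,d\tau\qquad(0<a<b\leq2),$$
and likewise for the linearized term. Hence $(U,Z)$ is the unique solution of \eqref{AV} and of its linearization with these data. The same argument, with $\bar F$ in place of $F$, shows that the solutions of the averaged problems with data $(U_p^0,Z_p^0)$ have the same limit. Since bounded sets of $H^1$ are weakly precompact, the convergence is uniform.
\end{proof}

We now compute $\cK_{ij}$. The mode $e^{\mathrm i\xi x}$ of $U_j$ and the mode $e^{\mathrm i\eta x}$ of $w_j$, with $\xi,\eta\in\Z/R$, contribute to the mean if and only if $(\xi+\eta)d_i=\xi d_j$. Two cases will occur.

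\begin{itemize}
\item If $d_i/d_j$ is irrational, then $\xi=\eta=0$, so that
\begin{equation}\label{nonres}
\cK_{ij}U_j=\av{U_j}.
\end{equation}
\item If $R/d_i$ and $R/d_j$ are coprime integers, the condition means that $\xi=l/d_j$ and $\xi+\eta=l/d_i$ for some $l\in\Z$. Thus $\cK_{ij}$ vanishes on the orthogonal complement of the $2\pi d_j$-periodic functions, and
\begin{equation}\label{res}
\cK_{ij}\big[V(\cdot/d_j)\big]=(K_{ij}*V)(\cdot/d_i)\qquad\text{for }V\text{ defined on }\T.
\end{equation}
Here $K_{ij}$ is the image of the probability measure $w_j\,dx/(2\pi R)$ under the map $x\mapsto(1/d_i-1/d_j)x$ from $\T_R$ to $\T$. It is even because $\psi$ is.
\end{itemize}

\subsection{A stable steady state of the averaged system}

\begin{proposition}\label{pro:AV}
Let $J\subset\{1,\dots,n\}$ with $|J|\geq3$. For a dense set of rates, there exist $R$, $M>0$ and $\psi$ with the following properties.
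\begin{enumerate}
\item[$(i)$] The numbers $R/d_j$, $j\in J$, are distinct primes, and $R/d_i$ is irrational for $i\notin J$.
\item[$(ii)$] The system \eqref{AV}, restricted to the species in $J$, has a positive steady state $U^*$. The spectrum of its linearization consists of the algebraically simple eigenvalue $0$, with eigenfunction $\partial_s\cR^sU^*|_{s=0}\neq0$, and of a subset of $\{\operatorname{Re}z<0\}$.
\item[$(iii)$] For $i\notin J$, one has $M+q/d_i<\sum_{j\in J}\av{U_j^*}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let arbitrary target rates be given. We make four successive choices.

First, we choose numbers $\beta_j$, $j\in J$, linearly independent over $\mathbb Q$, such that $1/\beta_j$ is close to the target value of $d_j$. Proposition \ref{pro:pattern} with $\gamma_j=\beta_j$ provides $\alpha$, $M$ and $K$.

Second, by Kronecker's theorem, there are points $y_j\in\R$ such that $(\beta_i-\beta_j)y_j$ is as close as we wish to $\pi$ modulo $2\pi$, for all $i\in J\setminus\{j\}$. We set
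$$\varpi_j=\frac{1-\alpha}2\,\delta_0+\frac{1+\alpha}4\,(\delta_{y_j}+\delta_{-y_j}).$$
The image of $\varpi_j$ in $\T$ under $x\mapsto(\beta_i-\beta_j)x$ is then close to $K$.

Third, Lemma \ref{lem:psi} gives a function $\psi_\infty$ on $\R$ such that the same is true with $\varpi_j$ replaced by the probability measure proportional to $e^{\beta_j\psi_\infty}dx$. We fix $y_j$ and $\psi_\infty$ so that these images lie in the interior of the neighborhood of $K$ allowed by Corollary \ref{cor:pattern}.

Fourth, we let $R\to+\infty$. By the prime number theorem there are primes $k_j$ with $k_j/R\to\beta_j$, and they are distinct for large $R$. We set $d_j=R/k_j$ for $j\in J$. For $i\notin J$ we take $d_i$ close to its target value, with $R/d_i$ irrational. We define $\psi$ on $[-\pi R,\pi R]$ to be smooth, even, and equal to $\psi_\infty$ for $|x|\leq\sqrt R$. For $|x|\geq\sqrt R$ we take it nonincreasing in $|x|$, with $|\psi'|\leq2$, and constant for $|x|\geq\sqrt R+1$. Then
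$$q=\av{\psi'^2}=O(R^{-1/2}),\qquad \int_{\sqrt R\leq|x|\leq\pi R}e^{\psi/d_j}\,dx\to0.$$
Consequently, the measures $K_{ij}$ in \eqref{res} converge weakly to the images obtained in the third step.

Let $E$ be the space of vectors $(U_j)_{j\in J}$ such that each $U_j$ is $2\pi d_j$-periodic. By \eqref{res}, the substitution $U_j(x)=V_j(x/d_j)$ turns \eqref{AV} on $E$ into \eqref{NL}, with $\gamma_j=1/d_j$ and $r_j=q/d_j$. For large $R$, Corollary \ref{cor:pattern} yields a stable pattern, hence a steady state $U^*\in E$. Property $(iii)$ follows from the strict inequality in Proposition \ref{pro:pattern}, provided the neighborhood in Corollary \ref{cor:pattern} was taken small enough.

The linearization at $U^*$ preserves $E$, where it has the required spectrum. It also preserves $E^\perp$, on which the operators $\cK_{ij}$ vanish. There it is diagonal, with entries
$$d_i\partial_{xx}+H_i-U_i^*,\qquad H_i=M+\frac q{d_i}-U_i^*-\sum_{j\in J\setminus\{i\}}\cK_{ij}U_j^*.$$
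The self-adjoint operator $d_i\partial_{xx}+H_i$ has the positive function $U_i^*$ in its kernel, so it is nonpositive. The spectrum on $E^\perp$ therefore lies below $-\min_{i,x}U_i^*<0$. This proves $(ii)$.
\end{proof}

\section{Completing the proofs}\label{sec:proofs}

\subsection{Proof of the result on the circle}

\begin{proof}[Proof of Theorem \ref{thm:circle}]
Fix $J$, and take the rates, $R$, $M$, $\psi$ from Proposition \ref{pro:AV}.

\emph{The species in $J$.} We first consider \eqref{v} with $v_i=0$ for $i\notin J$, in the space $Y=H^1(\T_R)^J$. On this space the group $\cR^s$ has the period $2\pi\prod_{j\in J}k_j$, where $k_j=R/d_j$. Let $t_\e$ be a multiple of this period such that $\e t_\e\to1$. The time $t_\e+s$ map of the autonomous system \eqref{v} is
$$G_\e(s,v)=\cR^s\,\Psi_\e(\e t_\e+\e s)\,v.$$
Let $\mathcal B$ be a ball centered at $U^*$ consisting of positive functions. By Lemma \ref{lem:av}, $G_\e$ and $D_vG_\e$ converge uniformly on $[-1,1]\times\mathcal B$, with values in $H^3$, to
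$$G_0(s,v)=\cR^s\,\Psi_0(1)\,v$$
and to its derivative. By \eqref{v}, $\partial_s(G_\e)_i=-d_i\partial_x(G_\e)_i+O(\e)$ in $H^1$, so $\partial_sG_\e\to\partial_sG_0$ as well.

By Proposition \ref{pro:AV}$(ii)$, Lemma \ref{lem:return} applies with $v^*=U^*$. For small $\e$ we obtain a stable cycle of the subsystem, passing through a point $v_\e\to U^*$, with a period $T_\e$ such that $\e T_\e\to1$. Its components are positive.

\emph{The other species.} The linearization of the full system along this cycle is block triangular, and each $i\notin J$ contributes a scalar diagonal block. By Lemma \ref{lem:av} and \eqref{nonres}, the monodromy operator of this block is the composition of a translation with an operator converging in norm to
$$\exp\Big(d_i\partial_{xx}+M+\frac q{d_i}-\sum_{j\in J}\av{U_j^*}\Big).$$
By Proposition \ref{pro:AV}$(iii)$, the latter has norm less than $1$ on $H^1$. The cycle is therefore stable for the full system. Undoing the change of unknowns and the rescaling, we obtain the conclusion of the theorem for a dense set of rates.

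\emph{Openness.} Keep $B$ and $m$ fixed. For positive times, the semiflow of \eqref{S} depends smoothly on the rates. By Lemma \ref{lem:return}, the cycle persists under small changes of the rates. Its support remains $J$, because it lies in the closure of the forward orbit of a nonnegative datum with support $J$, and it is close to that datum. The set of admissible rates is thus open and dense. We define $\mathcal D$ as the intersection of these sets over the finitely many choices of $J$.
\end{proof}

\subsection{Proof of the result for two species}

The following known fact \cite{Altenberg} holds in all the settings of Theorems \ref{thm:circle} and \ref{thm:annulus}.

\begin{lemma}\label{lem:mono}
If $h=h(x)$ is nonconstant, then $\lambda(d,h)$ is strictly increasing in $d$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the principal eigenfunction for $d$, which is nonconstant. Let $d'>d$ and $p=d/d'$. The function $\varphi^p$ satisfies the same boundary condition as $\varphi$, and
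$$\frac{(-d'\cL-h)\varphi^p}{\varphi^p}=\lambda(d,h)+d(1-p)\,\frac{a_{kl}\,\partial_k\varphi\,\partial_l\varphi}{\varphi^2}.$$
The last term is nonnegative and not identically zero. Hence $\lambda(d',h)>\lambda(d,h)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:two}]
Suppose that a periodic or stationary solution carries exactly the two species $i<j$. Set
$$\underline u=\min_tu_i,\qquad \overline u=\max_tu_j,\qquad h_0=m-\underline u-\overline u.$$
At a point where $u_i(t,x)=\underline u(x)$, one has $\partial_tu_i=0$ and $h\geq h_0$. Hence $\underline u$ is a positive viscosity supersolution of $-d_i\cL u-h_0u=0$. Touching it from below by a multiple of the principal eigenfunction gives $\lambda(d_i,h_0)\geq0$. In the same way, $\overline u$ is a subsolution for the rate $d_j$, and $\lambda(d_j,h_0)\leq0$.

By Lemma \ref{lem:mono}, $h_0$ is constant, and then $h_0=0$. By the strong maximum principle on $\T$, the functions $\underline u$ and $\overline u$ are constant. So $m$ is constant, which contradicts \eqref{H}.

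Dividing the eigenvalue equation by the eigenfunction and averaging gives $\lambda(d,m)\leq-\av m<0$. Thus $0$ is unstable. Moreover, for each $j$ and each period, the scalar logistic equation has a unique positive periodic solution \cite{Hess}. It is stationary, by invariance under time translations, and it is linearly stable for that equation. For this solution, $h=m-u_j$ is nonconstant and $\lambda(d_j,h)=0$. By Lemma \ref{lem:mono}, $\lambda(d_i,h)$ has the sign of $d_i-d_j$. The equilibrium is therefore linearly stable for \eqref{S} exactly when $j=1$.
\end{proof}

\subsection{Proofs of the applications to bounded domains}

Let $B$, $m$ and the cycle $u^*(t,\theta)$, of period $T$, be given by Theorem \ref{thm:circle}. We use polar coordinates $(r,\theta)$ and regard $m$ and $u^*$ as functions independent of $r$. Hypothesis \eqref{H} then holds in any annulus centered at the origin.

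\begin{proof}[Proof of Theorem \ref{thm:annulus}$(i)$]
Let $\Omega=\{1<r<e^\ell\}$, $x^\perp=(-x_2,x_1)$ and
$$(a_{kl})=(1+B^2)\,x\otimes x+\frac B2\,(x\otimes x^\perp+x^\perp\otimes x)+x^\perp\otimes x^\perp.$$
This matrix is positive definite on $\overline\Omega$. In the coordinates $y=\ln r\in(0,\ell)$ and $\theta$,
$$a_{kl}\partial_{kl}=(1+B^2)\partial_{yy}+B\partial_{y\theta}+\partial_{\theta\theta}-B^2\partial_y-B\partial_\theta.$$
On functions of $\theta$ alone this is $\partial_{\theta\theta}-B\partial_\theta$, and such functions satisfy the Neumann condition. So $u^*$ is a periodic solution in $\Omega$.

Let $z$ solve the system linearized at $u^*$. Its coefficients do not depend on $y$, so $\zeta=\partial_yz$ solves the same system with the Dirichlet condition. The energy estimate and Poincar\'e's inequality give
$$\frac12\frac d{dt}\|\zeta\|_{L^2}^2\leq\Big(C-\frac{d_1\pi^2}{\ell^2}\Big)\|\zeta\|_{L^2}^2,$$
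with $C$ independent of $\ell$. For small $\ell$, $\zeta$ decays exponentially. It follows that $\partial_y$ vanishes on the finite-dimensional spectral subspace associated with the multipliers of modulus at least $1$. This subspace is then the same as on the circle, where it is spanned by $\partial_tu^*$. The cycle is stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:annulus}$(ii)$]
We use a thin domain limit, in the spirit of \cite{HR}. Let $\Omega=\{1<r<1+\ell\}$ and $\kappa=B\ell/2$. We write $r=1+\ell y$, with $(\theta,y)\in Q=\T\times(0,1)$. The Laplacian with the oblique condition is the operator $A_\ell$ in $L^2(Q,r\,d\theta\,dy)$ such that $-A_\ell$ is associated with the form
$$\mathfrak a_\ell(u,v)=\int_Q\big(\ell^{-2}r\,u_y\bar v_y+r^{-1}u_\theta\bar v_\theta\big)+\frac B2\int_{\partial Q}u_\theta\bar v\,d\theta,\qquad u,v\in H^1(Q).$$
Two integrations by parts give
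$$\int_{\partial Q}u_\theta\bar v\,d\theta=\int_Q\big[2u_\theta\bar v+(2y-1)(u_\theta\bar v_y-u_y\bar v_\theta)\big].$$
The boundary term is thus bounded on $H^1(Q)$, and it is purely imaginary when $v=u$. Hence the forms are uniformly sectorial for $\ell\leq1$. In a fixed sector, for $|t|\leq2T$,
$$\|e^{tA_\ell}\|_{L^2\to L^2}+|t|^{1/2}\|e^{tA_\ell}\|_{L^2\to H^1}+|t|^{1/4}\|e^{tA_\ell}\|_{L^2\to L^4}\leq C.$$
The last bound follows from the first two by Ladyzhenskaya's inequality.

Let $\Pi$ be the average in $y$, and let $A_0=\partial_{\theta\theta}-B\partial_\theta$. If $\ell\to0$ and $f_\ell\rightharpoonup f$ in $L^2$, then $u_\ell=(1-A_\ell)^{-1}f_\ell$ is bounded in $H^1$ and $\partial_yu_\ell\to0$ in $L^2$. Testing with functions of $\theta$ and using Rellich's theorem, we find that $u_\ell\to(1-A_0)^{-1}\Pi f$ in $L^2$. The resolvents therefore converge in norm. By Cauchy's formula and interpolation,
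$$\sup_{|t|\leq2T}|t|^{1/3}\,\big\|e^{tA_\ell}-e^{tA_0}\Pi\big\|_{L^2\to L^4}\to0$$
in a smaller sector. The same holds with $A_\ell$, $A_0$ multiplied by $d_i$.

The reaction term is a quadratic polynomial map from $L^4$ to $L^2$. Multiply the right-hand side of \eqref{S} by a complex number $z$ close to $1$, and take complex initial data $v$ in a small ball of $L^2(Q)^n$ centered at $v^*=u^*(0)$. We apply Duhamel's formula and the singular Gronwall inequality in the norm $\sup_{0<t\leq T}t^{1/3}\|u(t)\|_{L^4}$. This shows that, for small $\ell$, the solution exists up to time $T$. It also shows that its value at time $T$ converges in $L^2$, uniformly in $(z,v)$, to that of the solution on the circle with datum $\Pi v$.

These maps are holomorphic in $(z,v)$, so their derivatives converge too. For real $z$, they are the time $zT$ maps of \eqref{S}. Hence the time $T+s$ maps converge in $C^1$ to $G_0(s,v)=\Phi(T+s)\Pi v$, where $\Phi$ is the semiflow on the circle. The projection $\Pi$ only adds $0$ to the spectrum of the monodromy operator, so Lemma \ref{lem:return} applies.

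For every small $\ell$, that is, for every small $\kappa$, we obtain a stable periodic orbit passing close to $v^*$ and lying in the closure of the forward orbit of $v^*$. It is therefore nonnegative, and its support is $J$. By parabolic regularity it is a classical solution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Altenberg} L. Altenberg, Resolvent positive linear operators exhibit the reduction phenomenon, \emph{Proc. Natl. Acad. Sci. USA} 109 (2012).

\bibitem{BNPR} H. Berestycki, G. Nadin, B. Perthame, L. Ryzhik, The non-local Fisher-KPP equation: travelling waves and steady states, \emph{Nonlinearity} 22 (2009).

\bibitem{BNR} H. Berestycki, G. Nadin, L. Rossi, Generalized principal eigenvalues for parabolic operators in bounded domains, arXiv preprint (2025).

\bibitem{Britton} N. F. Britton, Aggregation and the competitive exclusion principle, \emph{J. Theoret. Biol.} 136 (1989).

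\bibitem{CL} R. S. Cantrell, K.-Y. Lam, On the evolution of slow dispersal in multispecies communities, \emph{SIAM J. Math. Anal.} 53 (2021).

\bibitem{DHMP} J. Dockery, V. Hutson, K. Mischaikow, M. Pernarowski, The evolution of slow dispersal rates: a reaction diffusion model, \emph{J. Math. Biol.} 37 (1998).

\bibitem{HR} J. K. Hale, G. Raugel, Reaction-diffusion equation on thin domains, \emph{J. Math. Pures Appl.} 71 (1992).

\bibitem{HI} M. Haragus, G. Iooss, \emph{Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems}, Springer, 2011.

\bibitem{Hastings} A. Hastings, Can spatial variation alone lead to selection for dispersal?, \emph{Theoret. Population Biol.} 24 (1983).

\bibitem{Henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{Hess} P. Hess, \emph{Periodic-Parabolic Boundary Value Problems and Positivity}, Pitman Res. Notes Math. 247, Longman, 1991.

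\bibitem{HM} R. D. Holt, M. A. McPeek, Chaotic population dynamics favors the evolution of dispersal, \emph{Amer. Naturalist} 148 (1996).

\bibitem{HPS} J. H\'uska, P. Pol\'a\v{c}ik, M. V. Safonov, Harnack inequalities, exponential separation, and perturbations of principal Floquet bundles for linear parabolic equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 24 (2007).

\bibitem{HMP} V. Hutson, K. Mischaikow, P. Pol\'a\v{c}ik, The evolution of dispersal rates in a heterogeneous time-periodic environment, \emph{J. Math. Biol.} 43 (2001).

\bibitem{Karlin} S. Karlin, Classifications of selection-migration structures and conditions for a protected polymorphism, \emph{Evolutionary Biology} 14 (1982).

\bibitem{LL} K.-Y. Lam, Y. Lou, The principal Floquet bundle and the dynamics of fast diffusing communities, \emph{Trans. Amer. Math. Soc.} 377 (2024).

\bibitem{LLW} Y. Li, Y. Lou, Z.-C. Wang, Qualitative properties of the principal Floquet bundle and their applications, arXiv:2609.26385 (2026).

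\bibitem{MR} A. Majda, R. Rosales, Resonantly interacting weakly nonlinear hyperbolic waves. I. A single space variable, \emph{Stud. Appl. Math.} 71 (1984).

\bibitem{RM} A. B. Rovinsky, M. Menzinger, Chemical instability induced by a differential flow, \emph{Phys. Rev. Lett.} 69 (1992).

\end{thebibliography}

\end{document}
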